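\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\CC{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\p{{\mathfrak{p}}}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ass}{Ass}

\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{define}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Solomon-Terao polynomials and zonotopal decompositions of logarithmic modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

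\maketitle

\begin{abstract}
We prove that the logarithmic derivation modules of all orders of an arbitrary multiarrangement, over an arbitrary field, have filtrations whose quotients split along the intersection lattice. The summand of a flat comes from a finite dimensional module, obtained by replacing the polynomial ring with a zonotopal algebra in the definition of logarithmic derivations. It follows that the Solomon-Terao bi-polynomial is a finite sum over flats, and that this bi-polynomial and the Tutte polynomial are specializations of one polynomial with nonnegative coefficients. We also deduce that the logarithmic $p$-forms of $n$ hyperplanes have projective dimension less than $\sqrt{2pn}$, and we refine Terao's factorization theorem to a positivity theorem. Tameness is never assumed.
\end{abstract}

\section{Introduction}

We work over any field $\K$. Put $V=\K^\ell$ with $\ell\ge 1$, and $S=\Sym(V^*)$. Let $(\A,m)$ be a multiarrangement in $V$, that is, a finite set $\A$ of linear hyperplanes $H=\ker\alpha_H$ with a function $m:\A\to\Z_{>0}$. We omit $m$ when $m\equiv1$. Write $Q:=\prod_H\alpha_H^{m(H)}$ and $|m|:=\deg Q$. Unless otherwise stated, $\A$ is essential, so its hyperplanes intersect in $O:=\{0\}$. We identify $\wedge^p\Der S$ with $S\otimes\wedge^pV$, graded by the degree of the coefficients. The contraction with $\alpha\in V^*$ is denoted by $\iota_\alpha$. We begin with the combinatorial and the algebraic invariants to be compared.

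\begin{define}
(1)\,\, The \textbf{intersection lattice} $L(\A)$ consists of the intersections of hyperplanes of $\A$, called flats, with $Y\le X$ if $Y\supset X$. Let $\mu$ be its M\"obius function, $\mu(X):=\mu(V,X)$ and $r(X):=\codim X$. The \textbf{characteristic polynomial} is $\chi(\A;t):=\sum_X\mu(X)t^{\dim X}$.

(2)\,\, For $X\in L(\A)$, let $\A_X:=\{H\in\A\mid H\supset X\}$, let $m_X$ be the restriction of $m$ to $\A_X$, and let $Q_X:=\prod_{H\in\A_X}\alpha_H^{m(H)}$. The image $\A_X/X$ of $\A_X$ is an essential arrangement in $V/X$, whose coordinate ring is $S_X:=\Sym((V/X)^*)\subset S$.

(3)\,\, List the forms $\alpha_H$, repeating each one $m(H)$ times. The \textbf{Tutte polynomial} is the sum over all sublists $B$
$$
T(\A,m;a,b):=\sum_B(a-1)^{\ell-\operatorname{rank}B}(b-1)^{|B|-\operatorname{rank}B}.
$$
\end{define}

\begin{define}
(1)\,\, The modules of \textbf{logarithmic derivations of order $p$} and of \textbf{logarithmic $p$-forms} are
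\begin{align*}
D^p(\A,m)&:=\{\theta\in S\otimes\wedge^pV\mid \iota_{\alpha_H}\theta\in\alpha_H^{m(H)}S\otimes\wedge^{p-1}V\ (\forall H\in\A)\},\\
\Omega^p(\A,m)&:=\{\omega\in Q^{-1}S\otimes\wedge^pV^*\mid d\alpha_H\wedge\omega\mbox{ has no pole along }H\ (\forall H\in\A)\}.
\end{align*}
If $D^1(\A,m)\simeq\bigoplus_iS[-d_i]$, then $(\A,m)$ is \textbf{free} with exponents $(d_1,\ldots,d_\ell)$. If $\pd_S\Omega^p(\A,m)\le p$ for every $p$, then it is \textbf{tame}.

(2)\,\, The \textbf{Solomon-Terao bi-polynomial} is
$$
\Psi(\A,m;x,t):=\sum_{p=0}^\ell\Hilb(D^p(\A,m);x)(t(x-1)-1)^p,
$$
and the \textbf{Solomon-Terao polynomial} is $ST(\A,m;x):=\Psi(\A,m;x,-1)$.
\end{define}

The two kinds of invariants meet in the following theorem.

\begin{theorem}[\cite{ST}, \cite{ATW}]
$\Psi(\A,m;x,t)$ is a polynomial, and $\Psi(\A;1,t)=(-1)^\ell\chi(\A;t)$ when $m\equiv1$.
\label{ST}
\end{theorem}

For ideal arrangements, $ST(\A;x)$ records the Betti numbers of regular nilpotent Hessenberg varieties \cite{AHMMS}. Abe, Maeno, Murai and Numata asked what $\Psi$ means for a general arrangement \cite[\S5]{AMMN}. A basic difficulty is that $\Psi$ arises from a cancellation of poles among infinite series, so that its coefficients are hard to reach. Abe \cite{A} found the two highest coefficients of $ST(\A,m;x)$ in the tame case by bounding the Castelnuovo-Mumford regularity. Cai, Chen, Zeng and Zhang \cite{CCZZ} then found the top degree of the Solomon-Terao algebra of every complex arrangement.

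By contrast, $\chi(\A;t)$ is a sum over flats, and Brieskorn's lemma lifts this sum to a decomposition of the cohomology of the complement. In this article we show that the modules $D^p(\A,m)$ themselves decompose in this way. The local pieces are the following.

\begin{define}
Let $I(\A,m)\subset S$ be the ideal generated by the $Q/Q_X$ with $O\ne X\in L(\A)$. The finite dimensional algebra $Z:=S/I(\A,m)$ is the (central) \textbf{zonotopal algebra}. Define
$$
C^p(\A,m):=\{\theta\in Z\otimes\wedge^pV\mid \iota_{\alpha_H}\theta\in\alpha_H^{m(H)}Z\otimes\wedge^{p-1}V\ (\forall H\in\A)\}.
$$
For $X\in L(\A)$, put $C^p_X:=C^p(\A_X/X,m_X)$ and $c_X(x,y):=\sum_p\Hilb(C_X^p;x)y^p$. In particular $C_V^0=\K$ and $c_V=1$.
\end{define}

Thus $C^p$ is defined exactly as $D^p$ is, with $Z$ in place of $S$. Our main theorem reads as follows.

\begin{theorem}
For any $(\A,m)$ and $0\le p\le\ell$, put
$$
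F_k:=\sum_{r(X)\le k}(Q/Q_X)\,D^p(\A_X,m_X),
$$
so that $0=F_{-1}\subset F_0\subset\cdots\subset F_\ell=D^p(\A,m)$.

(1)\,\, Reduction modulo $I(\A,m)$ gives an exact sequence
$$
0\rightarrow F_{\ell-1}\rightarrow D^p(\A,m)\rightarrow C^p(\A,m)\rightarrow0.
$$

(2)\,\, For each $k$ there is an isomorphism of graded $S$-modules
$$
F_k/F_{k-1}\simeq\bigoplus_{r(X)=k}\ \bigoplus_{i+j=p}\bigl(S\otimes_{S_X}C^i_X\otimes_\K\wedge^jX\bigr)\bigl[\,|m_X|-|m|\,\bigr].
$$
\label{main1}
\end{theorem}

We collect the local pieces in the polynomial
$$
\Theta(\A,m;x,y,u):=\sum_{X\in L(\A)}x^{|m|-|m_X|}\,u^{\dim X}\,c_X(x,y)\in\Z_{\ge0}[x,y,u].
$$
It gives a formula for the whole Solomon-Terao bi-polynomial, and relates it to the Tutte polynomial.

\begin{theorem}
For any $(\A,m)$ the following hold.

(1)\,\, $\Theta(\A,m;x,\,t(x-1)-1,\,-t)=\Psi(\A,m;x,t)$.

(2)\,\, $\Theta(\A,m;x,0,u)=x^{|m|-\ell}\,T(\A,m;1+xu,x^{-1})$.

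(3)\,\, If $m\equiv1$, then $c_X(x,-x^{-1})=(-1)^{r(X)}\mu(X)\,x^{|\A_X|-r(X)}$ for all $X$. Hence
$$
\Theta(\A;x,-x^{-1},u)=(-1)^\ell x^{|\A|-\ell}\chi(\A;-xu).
$$
\label{main2}
\end{theorem}

Theorem \ref{ST} follows at once, its second half being the case $x=1$ of (1) and (3). The highest coefficients can also be read off, which extends \cite[Theorems 1.7 and 1.9]{A} beyond the tame case.

\begin{cor}
For $X\ne V$, let $\gamma_X$ be the dimension of $C_X^{r(X)-1}$ in degree $|m_X|-r(X)$. Then
$$
ST(\A,m;x)=x^{|m|}+\Bigl(\sum_{X\ne V}(-1)^{r(X)-1}\gamma_X\Bigr)x^{|m|-1}+(\mbox{terms of lower degree}).
$$
\label{top}
\end{cor}

Next we ask which flats really contribute. Let us call $X$ \textbf{$p$-critical} if
$$
\Omega^p(\A_X,m_X)\ne\sum_{Y<X}\Omega^p(\A_Y,m_Y).
$$
Such flats turn out to lie on many hyperplanes. This yields a bound for the projective dimension which involves neither $\ell$ nor $m$.

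\begin{theorem}
Let $1\le p\le\ell$.

(1)\,\, Let $X$ be $p$-critical with $r(X)=k\ge1$. Then there are $p$-critical flats $Y_1,\ldots,Y_p<X$ of codimension $k-1$, possibly repeated, such that the hyperplanes in $\bigcup_i(\A_X\setminus\A_{Y_i})$ intersect exactly in $X$. Moreover,
$$
|\A_X|\ge\sum_{j=1}^k\lceil j/p\rceil.
$$

(2)\,\, $\Omega^p(\A,m)$ is the sum of the $\Omega^p(\A_X,m_X)$ over the $p$-critical flats $X$, and
$$
\pd_S\Omega^p(\A,m)\le\max\{r(X)\mid X\mbox{ is $p$-critical}\}<\sqrt{2p|\A|}.
$$
\label{main3}
\end{theorem}

The inequality in (1) is sharp, see Example \ref{exbraid}. Finally, the decomposition imposes conditions on the exponents of free arrangements.

\begin{theorem}
Let $(\A,m)$ be free, and let $d_1^X,\ldots,d^X_{r(X)}$ be the exponents of $(\A_X/X,m_X)$. Then
$$
\frac1{(1-x)^\ell}\sum_{X\in L(\A)}\mu(X,O)\,x^{|m|-|m_X|}(1+y)^{\dim X}\prod_{i=1}^{r(X)}(1+yx^{d_i^X})=c_O(x,y).
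$$
In particular, the left hand side is a polynomial with nonnegative integer coefficients, and for $p\ge1$ its coefficient of $y^{\ell-p}$ vanishes unless $O$ is $p$-critical.
\label{main4}
\end{theorem}

For $m\equiv1$, evaluating $c_X$ at $(1,-1)$ gives back Terao's factorization theorem \cite{T}. By that theorem the $d_i^X$ are determined by $L(\A)$, so Theorem \ref{main4} gives combinatorial necessary conditions for freeness. They do not follow from the factorization of all the $\chi(\A_X;t)$, see Example \ref{exfree}. We do not prove that they are sufficient, and Terao's conjecture is not settled here.

\begin{rem}
The algebra $Z$ goes back to Dahmen and Micchelli \cite{DM}, see also \cite{HR}. For $p=0$, Theorem \ref{main1} is the known decomposition of rational functions with poles on $\A$, due to Brion and Vergne \cite{BV} and to De Concini and Procesi \cite{DP}. The identity in Theorem \ref{main2} (2) belongs to this classical case, compare \cite{Be}. The new point is that the decomposition is compatible with the logarithmic conditions in every order. Our localization arguments are modeled on the local functors of \cite{ST} and on \cite{Y}.

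Brandt and Terao \cite{BT} and DiPasquale \cite{Di} attach to $D^1(\A,m)$ a complex indexed by flats, which is acyclic in the free case. The positivity of the coefficient of $y^{\ell-1}$ in Theorem \ref{main4} can also be deduced from that complex. The superspace zonotopal algebras of \cite{RTW} and \cite{CL} are different from our modules: their Hilbert series are matroid invariants, whereas $\Hilb(D^1(\A);x)$ is not \cite{Z}.
\end{rem}

\section{Preliminaries}

This section contains the standard facts which we need. In Propositions \ref{identification} and \ref{product}, $\A$ need not be essential.

\begin{prop}
Contraction with a constant volume form identifies $Q^{-1}D^{\ell-p}(\A,m)$ with $\Omega^p(\A,m)$.
\label{identification}
\end{prop}

Indeed, this identification turns $\iota_\alpha$ into $\pm d\alpha\wedge$.

\begin{prop}
Let $X\in L(\A)$ and fix a splitting $V\simeq V/X\oplus X$. Then for all $Y\le X$,
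$$
D^p(\A_Y,m_Y)=\bigoplus_{i+j=p}S\otimes_{S_X}D^i(\A_Y/X,m_Y)\otimes_\K\wedge^jX.
$$
\label{product}
\end{prop}

This holds because $S$ is free over $S_X$, and $\iota_{\alpha_H}$ kills $\wedge^jX$ for $H\in\A_X$.

\begin{prop}[\cite{ST}, Proposition 4.4]
If $m\equiv1$ and $\A\ne\emptyset$, then
$$
\sum_p\Hilb(D^p(\A);x)(-x)^{-p}=0.
$$
\label{acyclic}
\end{prop}

Here one uses the differential $\alpha_H^{-1}\iota_{\alpha_H}$ on $D^*(\A)$, of degree $-1$. The exterior product with the Euler derivation is a contracting homotopy for it.

\begin{prop}[\cite{ATW}, \S1]
If $(\A,m)$ is free, then every $(\A_X/X,m_X)$ is free, and $D^p(\A,m)=\wedge^pD^1(\A,m)$ for all $p$.
\label{wedge}
\end{prop}

We write $I_X\subset S$ for the prime ideal of a flat $X$.

\begin{prop}
Let $T$ be an $S_X$-module and $N=S\otimes_{S_X}T$. Assume that $N_\p=0$ for every prime $\p\not\supset I_X$. Then $\Ass N\subset\{I_X\}$. If $T$ is finitely generated, then $\pd_SN\le r(X)$.
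\label{ass}
\end{prop}

\noindent
\textbf{Proof}.
Each element of $T\subset N$ is killed by a power of the maximal ideal $I_X\cap S_X$ of $S_X$. So each finitely generated submodule $T'\subset T$ has a finite filtration with quotients $\K$. Then $S\otimes_{S_X}T'$ has a finite filtration with quotients $S/I_X$, and $N$ is the union of these submodules. Both assertions follow. \owari

\section{Proofs}

We first prove two statements on families of modules indexed by flats. Up to Theorem \ref{strict}, $\A$ need not be essential, and $m$ may take the value $0$.

For $X\in L(\A)$, let $R_X$ and $R^0_X$ be the rings obtained from $S$ and $S_X$ by inverting all $\alpha_H$ with $H\in\A_X$. Let $E$ be a finite dimensional $\K$-vector space. We say that an $S$-submodule of $R_X\otimes E$ is \textbf{defined over $S_X$} if it is generated by elements of $R_X^0\otimes E$. Since $S$ is free over $S_X$, a quotient of one such submodule by another has the form $S\otimes_{S_X}T$.

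For a prime $\p\subset S$, let $X(\p)\le X$ be the intersection of those $H\in\A_X$ with $\alpha_H\in\p$.

\begin{define}
A \textbf{local family} $M$ with values in $E$ consists of $S$-submodules $M_X\subset R_X\otimes E$, one for each $X\in L(\A)$, such that

(a)\,\, $M_X$ is defined over $S_X$,

(b)\,\, $M_Y\subset M_X$ whenever $Y\le X$, and

(c)\,\, $(M_X)_\p=(M_{X(\p)})_\p$ for every prime $\p$.

\noindent
We put
$$
M_{<X}:=\sum_{Y<X}M_Y,\qquad \overline M_X:=M_X/M_{<X},\qquad F_kM:=\sum_{r(X)\le k}M_X.
$$
\label{local}
\end{define}

If $\p\not\supset I_X$, then $X(\p)<X$, so $(\overline M_X)_\p=0$ by (c). Both $M_X$ and $M_{<X}$ are defined over $S_X$. Hence Proposition \ref{ass} gives
\begin{equation}
\Ass\overline M_X\subset\{I_X\}.
\label{eqass}
\end{equation}

The basic local families are $R=(R_X)$, $P=(Q_X^{-1}S)$, and, for $H\in\A$, the family $P^H$ defined like $P$ after replacing $m(H)$ by $0$. Sums and direct sums of local families are local. Let $M$ and $M'$ be local families with values in $E$ and $E'$, and let $f:E\to E'$ be $\K$-linear. Then $f(M_X)$ and $M_X\cap f^{-1}(M'_X)$ also form local families, because localization and $S\otimes_{S_X}-$ are exact.

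In particular, consider the linear map and the local families
\begin{gather*}
\iota:=(\iota_{\alpha_H})_H:\wedge^pV\to\bigoplus_{H\in\A}\wedge^{p-1}V,\\
G':=\bigoplus_{H\in\A}P^H\otimes\wedge^{p-1}V\ \subset\ G:=\bigoplus_{H\in\A}P\otimes\wedge^{p-1}V.
\end{gather*}
By the definition of $D^p$,
\begin{equation}
Q_X^{-1}D^p(\A_X,m_X)=(P_X\otimes\wedge^pV)\cap\iota^{-1}(G'_X).
\label{eqD}
\end{equation}
So these modules form a local family. By Proposition \ref{identification}, so do the modules $\Omega^p(\A_X,m_X)$.

\begin{prop}
For any local family $M$, the natural map
$$
\bigoplus_{r(X)=k}\overline M_X\longrightarrow F_kM/F_{k-1}M
$$
is an isomorphism.
\label{graded}
\end{prop}

\noindent
\textbf{Proof}.
The map is surjective. By (\ref{eqass}), every associated prime of its kernel has the form $\p=I_X$ with $r(X)=k$. So it suffices to show that the map is bijective at each such prime.

Let $Y\ne X$ and $r(Y)\le k$. The flat $Y(\p)$ contains both $X$ and $Y$, so $Y(\p)<X$. By (c) we get
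$$
(F_kM)_\p=(M_X)_\p,\qquad (F_{k-1}M)_\p=(M_{<X})_\p.
$$
Also $(\overline M_Y)_\p=0$ if $r(Y)=k$ and $Y\ne X$, since then $\p\not\supset I_Y$. Thus the localized map is the identity of $(\overline M_X)_\p$. \owari
\medskip

The next statement is the key to all our results.

\begin{theorem}
Let $M$ and $M'$ be local families with values in $E$ such that $M_X\subset M'_X$ for all $X$. Then
$$
M_X\cap M'_{<X}=M_{<X}
$$
for all $X$. Equivalently, $\overline M_X\to\overline{M'}_X$ is injective.
\label{strict}
\end{theorem}

\noindent
\textbf{Proof}.
We use induction on $k=r(X)$, the case $k=0$ being trivial. We may replace $\A$ by $\A_X$, so that $M_{<X}=F_{k-1}M$ and $M'_{<X}=F_{k-1}M'$.

For $Y<X$, the map $\overline M_Y\to\overline{M'}_Y$ is injective by induction. Its cokernel is
$$
N_Y:=M'_Y/(M_Y+M'_{<Y}).
$$
This module has the form $S\otimes_{S_Y}T$ and is a quotient of $\overline{M'}_Y$. So $\Ass N_Y\subset\{I_Y\}$ by Proposition \ref{ass}. For $0\le j<k$, Proposition \ref{graded} and the snake lemma give an exact sequence
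$$
0\rightarrow F_{j-1}M'/F_{j-1}M\rightarrow F_jM'/F_jM\rightarrow\bigoplus_{r(Y)=j}N_Y\rightarrow0.
$$
Hence every associated prime of $M'_{<X}/M_{<X}$ has height less than $k$.

The module $(M_X\cap M'_{<X})/M_{<X}$ is contained in $M'_{<X}/M_{<X}$. It is also contained in $\overline M_X$, whose only possible associated prime has height $k$. So it has no associated prime, and it is zero. \owari
\medskip

From now on $\A$ is essential and $m$ is positive again.
\medskip

\noindent
\textbf{Proof of Theorem \ref{main1}}.
Let $M$ be the local family (\ref{eqD}), and write $I=I(\A,m)$. Then
$$
Q\,F_kM=F_k,\qquad Q\,P_O=S,\qquad Q\,P_{<O}=I,\qquad Q\,P_O^H=\alpha_H^{m(H)}S.
$$

(1)\,\, Reduction modulo $I$ clearly maps $D^p(\A,m)$ into $C^p(\A,m)$. Theorem \ref{strict}, applied to $M\subset P\otimes\wedge^pV$, shows that its kernel is $Q\,M_{<O}=F_{\ell-1}$.

To prove the surjectivity, represent an element of $C^p(\A,m)$ by $Q\theta$ with $\theta\in P_O\otimes\wedge^pV$. The definition of $C^p(\A,m)$ says that
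$$
\iota\theta=g'+g,\qquad g'\in G'_O,\quad g\in G_{<O}.
$$
Consider the local family $J:=\iota(P\otimes\wedge^pV)+G'$, which is contained in $G$. Since $g=\iota\theta-g'\in J_O$, Theorem \ref{strict} gives
$$
g\in J_O\cap G_{<O}=J_{<O}=\iota(P_{<O}\otimes\wedge^pV)+G'_{<O}.
$$
So there is $\theta'\in P_{<O}\otimes\wedge^pV$ with $\iota(\theta-\theta')\in G'_O$. By (\ref{eqD}), the element $Q(\theta-\theta')$ belongs to $D^p(\A,m)$, and it is congruent to $Q\theta$ modulo $I$.

(2)\,\, By Proposition \ref{graded}, $F_k/F_{k-1}$ is the direct sum, over the flats $X$ with $r(X)=k$, of the modules
$$
D^p(\A_X,m_X)\Big/\sum_{Y<X}(Q_X/Q_Y)D^p(\A_Y,m_Y),
$$
with degrees raised by $\deg(Q/Q_X)=|m|-|m_X|$. By Proposition \ref{product} and by (1) for $(\A_X/X,m_X)$, this quotient is $\bigoplus_{i+j=p}S\otimes_{S_X}C_X^i\otimes_\K\wedge^jX$. \owari
\medskip

Taking Hilbert series in Theorem \ref{main1} (2), we obtain
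\begin{equation}
\sum_{p=0}^\ell\Hilb(D^p(\A,m);x)\,y^p=\sum_{X\in L(\A)}x^{|m|-|m_X|}\Bigl(\frac{1+y}{1-x}\Bigr)^{\dim X}c_X(x,y).
\label{eqHilb}
\end{equation}
The same formula holds for each $(\A_X/X,m_X)$, whose flats are the $Y/X$ with $Y\le X$.
\medskip

\noindent
\textbf{Proof of Theorem \ref{main2}}.
(1)\,\, Put $y=t(x-1)-1$ in (\ref{eqHilb}). Then $(1+y)/(1-x)=-t$.

(2)\,\, The Hilbert series of $Z$ is classical, but let us derive it, since $\K$ is arbitrary. For a sublist $B$ of the forms, let $X_B$ be their common zero set. We claim that
\begin{equation}
c_X(x,0)=\sum_{B:\ X_B=X}x^{|m_X|-|B|}(1-x)^{|B|-r(X)}.
\label{eqZ}
\end{equation}
By (\ref{eqHilb}) with $y=0$, the polynomials $h_Y=c_Y(x,0)$ satisfy
$$
\sum_{Y\le X}x^{|m_X|-|m_Y|}(1-x)^{r(Y)}h_Y=1
$$
for every $X$, and these equations determine them. The right hand sides of (\ref{eqZ}) satisfy the same equations, because $(x+(1-x))^{|m_X|}=1$. This proves (\ref{eqZ}). Summing over $X$, we get
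$$
\Theta(\A,m;x,0,u)=x^{|m|-\ell}\sum_B(xu)^{\ell-\operatorname{rank}B}(x^{-1}-1)^{|B|-\operatorname{rank}B},
$$
which is (2).

(3)\,\, Put $y=-x^{-1}$, so that $(1+y)/(1-x)=-x^{-1}$. Let
$$
\nu(Y):=(-1)^{r(Y)}x^{r(Y)-|\A_Y|}c_Y(x,-x^{-1}).
$$
Then $\nu(V)=1$. For $X\ne V$, Proposition \ref{acyclic} and (\ref{eqHilb}), applied to $\A_X/X$, give $\sum_{Y\le X}\nu(Y)=0$. Hence $\nu=\mu$, and the formula for $\Theta$ follows by summation. \owari
\medskip

\noindent
\textbf{Proof of Corollary \ref{top}}.
By Theorem \ref{main2} (1),
$$
ST(\A,m;x)=\sum_X\sum_p(-1)^px^{|m|-|m_X|+p}\Hilb(C_X^p;x).
$$
The flat $V$ contributes $x^{|m|}$. Let $X\ne V$. By (\ref{eqZ}), the zonotopal algebra $C_X^0$ vanishes in degrees above $|m_X|-r(X)$, hence so does every $C^p_X$. Moreover, the top order logarithmic module of $(\A_X/X,m_X)$ consists of multiples of $Q_X$, and $Q_X$ is zero in $C_X^0$. So Theorem \ref{main1} (1) gives
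\begin{equation}
C_X^{r(X)}=0\qquad(X\ne V).
\label{eqtop}
\end{equation}
Therefore the term $(X,p)$ has degree at most $|m|-r(X)+p\le|m|-1$. The degree $|m|-1$ can be reached only for $p=r(X)-1$, and the coefficient there is $(-1)^{r(X)-1}\gamma_X$. \owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{main3}}.
Let $M_X:=\Omega^p(\A_X,m_X)$. Then $X$ is $p$-critical if and only if $\overline M_X\ne0$. In particular $V$ is $p$-critical.

(1)\,\, We work with the arrangement $\A_X$, so that $M_{<X}=F_{k-1}M$. Let $\mathcal L$ be the set of $p$-critical flats $Y<X$ with $r(Y)=k-1$.

We first show that the members of $\mathcal L$ span $V$. If they do not, there is a nonzero linear form $\lambda$ which vanishes on $X$ and on every member of $\mathcal L$. By Proposition \ref{graded}, the finitely generated module $M_X/F_{k-2}M$ is supported in $\ker\lambda$. So
$$
M_X\subset\lambda^{-N}F_{k-2}M
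$$
for some $N$. Let $\B:=\A_X\cup\{\ker\lambda\}$, and give $\ker\lambda$ the multiplicity $0$ if it is a new hyperplane. The largest element of $L(\B)$ is still $X$. The logarithmic $p$-forms give a local family on $L(\B)$ with the same modules $M_X$ and $M_{<X}$ as before.

Let $R^\B$ be the family $R$ for $\B$. If $Y\in L(\A_X)$ and $r(Y)\le k-2$, then $W:=Y\cap\ker\lambda$ is a flat of $\B$ with $W<X$, and $\lambda^{-N}M_Y\subset R^\B_W\otimes\wedge^pV^*$. Hence $M_X\subset R^\B_{<X}\otimes\wedge^pV^*$. Theorem \ref{strict} for $\B$ now gives $M_X=M_{<X}$, a contradiction.

So $V$ has a basis each of whose vectors lies in a member of $\mathcal L$. Take $\omega\in M_X\setminus M_{<X}$. By Theorem \ref{strict}, $\omega\notin R_{<X}\otimes\wedge^pV^*$. Thus there are $Y_1,\ldots,Y_p\in\mathcal L$ and $v_i\in Y_i$ such that
$$
f:=\omega(v_1,\ldots,v_p)\notin R_{<X}.
$$
Let $\mathcal C:=\bigcup_i(\A_X\setminus\A_{Y_i})$. If $H\in\A_X\setminus\mathcal C$, then $\alpha_H(v_i)=0$ for all $i$. Choosing $w\in V$ with $\alpha_H(w)=1$, we get
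$$
f=(d\alpha_H\wedge\omega)(w,v_1,\ldots,v_p),
$$
so $f$ has no pole along $H$. Hence $f\in R_Y$ for $Y:=\bigcap_{H\in\mathcal C}H$. Since $f\notin R_{<X}$, we have $Y=X$, which is the first assertion.

In particular $|\mathcal C|\ge k$, so $|\A_X\setminus\A_{Y_i}|\ge\lceil k/p\rceil$ for some $i$. As $Y_i$ is $p$-critical, the inequality follows by induction on $k$.

(2)\,\, If $X$ is not $p$-critical, then $M_X=M_{<X}$. So the first assertion follows by induction on $r(X)$. By Proposition \ref{graded}, $\Omega^p(\A,m)$ is an iterated extension of the modules $\overline M_X$ with $X$ $p$-critical. By Proposition \ref{ass}, $\pd_S\overline M_X\le r(X)$. Finally, (1) gives $k(k+1)\le2p|\A|$ for every $p$-critical flat of codimension $k$. \owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{main4}}.
By Proposition \ref{wedge}, the formula (\ref{eqHilb}) for $(\A_X/X,m_X)$ becomes
\begin{equation}
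\prod_{i=1}^{r(X)}(1+yx^{d_i^X})=\sum_{Y\le X}x^{|m_X|-|m_Y|}(1+y)^{r(X)-r(Y)}(1-x)^{r(Y)}c_Y(x,y).
\label{eqfree}
\end{equation}
After multiplication by $x^{|m|-|m_X|}(1+y)^{\dim X}$, the summand depends only on $Y$. M\"obius inversion then gives the stated formula. By Theorem \ref{main1} (1) and Proposition \ref{identification}, $C_O^{\ell-p}\ne0$ if and only if $O$ is $p$-critical. \owari

\begin{rem}
Take $X=O$ in (\ref{eqfree}) and write $d_i=d_i^O$. If $m\equiv1$, put $1+y=t(x-1)$, divide by $(1-x)^\ell$ and set $x=1$. By Theorem \ref{main2} (3), the result is Terao's formula $\chi(\A;t)=\prod_i(t-d_i)$.

Another useful consequence comes from the coefficient of $y^{\ell-1}$. Using (\ref{eqtop}) and replacing $x$ by $x^{-1}$, we get
\begin{equation}
\sum_{i=1}^\ell x^{d_i}=\ell+\sum_{X\ne V}(x-1)^{r(X)}\kappa_X(x),
\label{eqkappa}
\end{equation}
where
$$
\kappa_X(x):=x^{|m_X|-r(X)}\Hilb(C_X^{r(X)-1};x^{-1})\in\Z_{\ge0}[x].
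$$
The polynomial $\kappa_X$ is defined without freeness. It satisfies $\kappa_X(0)=\gamma_X$, and it is nonzero exactly when $X$ is $1$-critical. Let $m\equiv1$. Then $\kappa_H=1$ for $H\in\A$. If $r(X)=2$ and $|\A_X|=s$, then the exponents of $\A_X/X$ are $(1,s-1)$, so
\begin{equation}
(x-1)^2\kappa_X(x)=x^{s-1}-(s-1)x+s-2.
\label{eqrank2}
\end{equation}
\end{rem}

\section{Examples}

We close with some computations. In all of them $m\equiv1$.

\begin{example}
Let $\A$ consist of $n>\ell\ge2$ hyperplanes, any $\ell$ of which are independent. Then $c_X=1$ for $X\ne O$. The ideal $I(\A)$ is generated in degree $n-\ell+1$, and $Z$ vanishes from that degree on by (\ref{eqZ}). For $1\le p\le\ell-2$, Theorem \ref{main3} (1) shows that no flat of codimension $\ell-1$ is $p$-critical, and therefore neither is $O$. Together with (\ref{eqtop}), this gives $C_O^i=0$ for $i\ge2$. Now Theorem \ref{main2} (3) determines $\Hilb(C_O^1;x)$, and we find
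$$
\Theta(\A;x,y,u)=\sum_{k=0}^{\ell-1}\binom nkx^{n-k}u^{\ell-k}+\sum_{j=0}^{n-\ell}\binom{j+\ell-1}{j}x^j+y\sum_{j=0}^{n-\ell-1}\binom{j+\ell-1}{j}x^{j+1}.
$$
For $(n,\ell)=(4,3)$ this is $x^4u^3+4x^3u^2+6x^2u+1+3x+xy$. Hence
$$
\Psi(\A;x,t)=-x^4t^3+4x^3t^2-(5x^2+x)t+2x+1,
$$
in agreement with \cite[Example 4.1]{A}.
\end{example}

\begin{example}
Let $\B$ be the arrangement in $\R^4$ given by the nine forms
$$
x_i,\qquad x_1+x_i,\qquad x_1+x_i+x_j\qquad(i\ne j\mbox{ in }\{2,3,4\}).
$$
This is the non-tame arrangement of \cite[Example 4.3]{A}. Its Solomon-Terao polynomial has second highest coefficient $3$, while tameness would force at least $4$. Corollary \ref{top} explains this value.

The flats of codimension two on more than two hyperplanes come from the six triples $\{x_1+x_i,\ x_j,\ x_1+x_i+x_j\}$. These triples are the rows and columns of a $3\times3$ array. A localization with at least six hyperplanes contains two full rows, and hence is all of $\B$. By Theorem \ref{main3} (1), a $1$-critical flat of codimension $3$ or $4$ lies on at least $6$ or $10$ hyperplanes respectively, so there is none. By (\ref{eqrank2}), the coefficient of $x^8$ in $ST(\B;x)$ is $9-6=3$.
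\end{example}

\begin{example}
The braid arrangement of rank $\ell$ has exponents $(1,\ldots,\ell)$, and its proper localizations have all exponents less than $\ell$. So it has a logarithmic $1$-form of degree $-\ell$ which is not a sum of forms on proper localizations. Thus $O$ is $1$-critical, while $|\A|=1+\cdots+\ell$.

The formula in Theorem \ref{main4} is multiplicative for products of arrangements. So $O$ is $p$-critical for a product of $p$ braid arrangements of positive ranks. If these ranks differ by at most one, the number of hyperplanes is $\sum_{j=1}^\ell\lceil j/p\rceil$. Hence equality holds in Theorem \ref{main3} (1).
\label{exbraid}
\end{example}

\begin{example}
First let $\A$ be defined in $\CC^3$ by
$$
x_1(x_1^2-x_2^2)(x_1^2-2x_2^2)(x_2-x_3)x_3=0,
$$
as in \cite[\S3]{AMMN}. Then $\chi(\A;t)=(t-1)(t-3)^2$. One flat of codimension two lies on five planes, and the others lie on two. For a free arrangement with this lattice, (\ref{eqkappa}) and (\ref{eqrank2}) would give $\kappa_O=-1-x$, which contradicts the positivity.

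Next let $\A$ be defined in $\CC^4$ by
$$
x_1x_2x_3x_4(x_1-x_2)(x_2-x_3)(x_3^6-x_4^6)(x_4^6-2x_1^6)=0.
$$
Every proper localization is supersolvable, hence free. The four binomials have no common zero in the torus. So inclusion-exclusion on the torus gives, with $s=t-1$,
$$
\chi(\A;t)=s^4-14s^3+61s^2-84s=(t-1)(t-4)(t-5)(t-8).
$$
The $1$-critical flats of codimension two are $Y_i=\{x_i=x_{i+1}=0\}$, with indices modulo $4$. They lie on $3,3,8,8$ hyperplanes. If $X>Y_i$ has codimension three, then the forms of $\A_X\setminus\A_{Y_i}$ have rank at most two. By Theorem \ref{main3} (1), no flat of codimension three or four is $1$-critical, and this argument uses only $L(\A)$. For a free arrangement with this lattice, (\ref{eqkappa}) would therefore read
$$
x+x^4+x^5+x^8=2x^2+2x^7.
$$
So this lattice has no free realization over any field, although the characteristic polynomials of all its localizations split over $\Z$.
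\label{exfree}
\end{example}

\end{document}
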